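\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{Conjugacy of Minimal Subshifts of Subcubic Complexity Is Hyperfinite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that topological conjugacy is hyperfinite on the minimal subshifts whose word complexity is $O(n^{3-\delta})$ for some $\delta>0$, and on the minimal subshifts whose recurrence function is polynomially bounded. On either class, conjugacy and flip conjugacy are Borel bireducible with $E_0$. Both classes contain Toeplitz subshifts of infinite topological rank to which the earlier hyperfiniteness theorems do not apply. The proof has two parts. The first is a criterion for hyperfiniteness in terms of Borel covers of polynomial multiplicity and mesh. The second is a random recoding of a subshift whose distribution changes little under a conjugacy of small radius.
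\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the classification of minimal subshifts up to conjugacy. A conjugacy between subshifts is a block code, so conjugacy is a countable Borel equivalence relation. Clemens \cite{Cl} proved that on arbitrary subshifts it is universal among such relations. Thomas \cite{Th} proved that it is not smooth even on Toeplitz subshifts. The following question is open; see Sabok--Tsankov \cite{ST} and the problem list \cite{Bu}.

\begin{problem}[The Hyperfiniteness Problem]\label{prob}
Is conjugacy hyperfinite on the minimal subshifts, or at least on the Toeplitz subshifts?
\end{problem}

Positive answers are known for several subclasses. Sabok--Tsankov \cite{ST} proved amenability for Toeplitz subshifts with separated holes, and Kaya \cite{Ka} proved hyperfiniteness for the larger class with growing blocks. Gao--Li--Peng--Sun \cite{GLPS} proved hyperfiniteness for Toeplitz subshifts of topological rank $2$ and asked about finite rank. Very recently Li--Peng \cite{LP} answered this question for all minimal subshifts of finite rank, and more generally for those with finitely many asymptotic tails. This includes all minimal subshifts of linear complexity \cite{DDMP21}. To our knowledge, no superlinear bound on complexity was known to imply hyperfiniteness.

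Let $p_X(n)$ be the number of words of length $n$ in a minimal subshift $X$. Let $R_X(n)$ be the least $R$ such that every word of length $R$ in $X$ contains every word of length $n$ in $X$. Our main result is the following.

\begin{theorem}\label{thm:main}
Consider either of the following classes of infinite minimal subshifts $X$ over finite alphabets:
\begin{enumerate}
\item those with $p_X(n)=O(n^{3-\delta})$ for some $\delta>0$;
\item those with $R_X(n)=O(n^d)$ for some $d$.
\end{enumerate}
On this class, and on its Toeplitz members, conjugacy and flip conjugacy are hyperfinite and not smooth. Hence they are Borel bireducible with $E_0$.
\end{theorem}

The first class needs no assumption on recurrence, rank or asymptotic pairs. It contains every minimal subshift of quadratic complexity. It also contains the Toeplitz subshifts of complexity $O(n^{1+\varepsilon})$ with infinitely generated automorphism groups constructed in \cite{DDMP17}. The second class allows polynomial complexity of any degree.

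Theorem~\ref{thm:main} does not settle Problem~\ref{prob}, since all these subshifts have zero entropy. Nor does it contain the theorem of Li--Peng, since finite rank is compatible with superpolynomial complexity.

The arguments of \cite{Ka,GLPS,LP} select, at arbitrarily large scales, places at which to cut a subshift, in such a way that each conjugacy respects all but finitely many of the selections. We do not make such a selection directly. At each scale we produce polynomially many recodings of $X$, one of which is shared by all subshifts close to $X$. The following theorem shows that this suffices. Its terms are defined in Section~\ref{sec:pre}.

\begin{theorem}\label{thm:crit}
Let $\rho$ be a Borel extended metric on a standard Borel space $\Omega$. Suppose there is $d$ such that for all large integers $n$,
\begin{enumerate}
\item every ball of radius $n$ has at most $2^{n^d}$ points;
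\item $\Omega$ has an $n$-cover whose multiplicity and mesh are at most $n^d$.
\end{enumerate}
Then the relation $\rho(x,y)<\infty$ is hyperfinite.
\end{theorem}

The closest earlier results are the following. Conley--Jackson--Marks--Seward--Tucker-Drob \cite{CJMST} derived hyperfiniteness from covers of bounded multiplicity. Bernshteyn--Yu \cite{BY} treated graphs of polynomial growth. Greb\'{\i}k--Marks--Rozho\v{n}--Shinko \cite{GMRS} developed Borel dimension growth and used it to treat graphs of growth $\exp(O(r^\gamma))$ with $\gamma\approx0.1523$. For subshifts it is essential that the exponent $d$ in Theorem~\ref{thm:crit} is arbitrary.

We borrow several ideas. The proof of Theorem~\ref{thm:crit} combines ball growing, which goes back to Awerbuch \cite{Aw} and is used in \cite{GMRS}, with multiplicative weights and with local resampling in the spirit of Moser--Tardos \cite{MT}. Its last step follows \cite{CJMST}. Recoding by return words is due to Durand \cite{Du} and is also used in \cite{LP}. Words with unique extensions were used by Cyr--Kra \cite{CK} to study automorphism groups. The slowly varying product measures of Section~\ref{sec:cubic} are reminiscent of Juschenko--Monod \cite{JM}.

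Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:crit} proves Theorem~\ref{thm:crit}. The required covers are constructed in Section~\ref{sec:mark} for polynomial recurrence and in Section~\ref{sec:cubic} for subcubic complexity. Section~\ref{sec:class} deduces Theorem~\ref{thm:main}, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:pre}

\subsection{Descriptive set theory}
A countable Borel equivalence relation is \textbf{hyperfinite} if it is an increasing union of Borel equivalence relations with finite classes. It is \textbf{smooth} if it is Borel reducible to equality on $\mathbb R$. The relation $E_0$ is eventual agreement on $\{0,1\}^{\mathbb N}$; it is not smooth. We use the following facts about a countable Borel equivalence relation $E$ on $\Omega$.
\begin{enumerate}
\item[(F1)] If $\Omega$ is a countable union of Borel sets on each of which $E$ is hyperfinite, then $E$ is hyperfinite. The same holds if $E$ has a hyperfinite Borel subrelation of finite index \cite[Proposition 1.3]{JKL}.
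\item[(F2)] If $E$ is smooth, so is every Borel subequivalence relation of $E$ \cite[Proposition 2.1]{Th}.
\item[(F3)] If $E$ is hyperfinite and not smooth, it is Borel bireducible with $E_0$ \cite{DJK}.
\end{enumerate}
We also use the Lusin--Novikov theorem, and the fact that a locally finite Borel graph has a proper Borel coloring with countably many colors \cite{KST}.

An \textbf{extended metric} $\rho$ may take the value $\infty$. We write $B(x,n)$ for the closed ball; all balls below are finite. An \textbf{$n$-cover} is a Borel family $\cU$ of nonempty finite sets such that every ball $B(x,n)$ is contained in a member of $\cU$. Its \textbf{multiplicity} is the supremum over $x$ of the number of members containing $x$. Its \textbf{mesh} is the supremum of the diameters of its members.

We need the Lov\'asz local lemma in the following form \cite[Corollary 5.1.2]{AS}. Suppose that each of finitely many events has probability at most $p$ and is determined by some variables from an independent family. Suppose that each event shares variables with at most $m$ others. If $ep(m+1)\le1$, then with positive probability none of the events occurs.

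\subsection{Subshifts}
Alphabets are finite subsets of $\mathbb N$, and $S$ is the shift. Two subshifts are \textbf{flip conjugate} if one is conjugate to the other or to its reversal.

The \textbf{$r$-block} of a sequence $x$ is the word $x[-r,r]$. For a subset $Z$ of a subshift, an \textbf{$r$-cell} of $Z$ is a nonempty set consisting of all points of $Z$ with a given $r$-block. Let $p(Z,r)$ be the number of $r$-cells of $Z$. For minimal $X$ we have
$$p(X,r)=p_X(2r+1)\le R_X(2r+1).$$

A conjugacy $\varphi\colon X\to Y$ has \textbf{radius at most $n$} if $\varphi(x)(0)$ depends only on the $n$-block of $x$, and the same is true of $\varphi^{-1}$. Every conjugacy has finite radius by the Curtis--Hedlund--Lyndon theorem. For $X\ne Y$, let $\rho(X,Y)$ be the least $n\ge1$ such that there is a conjugacy from $X$ to $Y$ of radius at most $n$, and let it be $\infty$ if there is none. Put $\rho(X,X)=0$. This is a Borel extended metric. On subshifts over a fixed alphabet $\mathsf A$, counting block codes gives
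\begin{equation}\label{eq:ball}
|B(X,n)|\le|\mathsf A|^{p(X,n)}.
\end{equation}

\begin{lemma}\label{lem:cell}
Let $\varphi\colon X\to Y$ have radius at most $n$, let $Z\subseteq X$, and let $a+2n\le b$. If $C$ is both an $a$-cell and a $b$-cell of $Z$, then $\varphi(C)$ is an $r$-cell of $\varphi(Z)$ whenever $a+n\le r\le b-n$.
\end{lemma}

\begin{proof}
All points of $\varphi(C)$ have the same $(b-n)$-block. Suppose that $y\in\varphi(Z)$ has the same $(a+n)$-block as $\varphi(x)$, where $x\in C$. Then $\varphi^{-1}(y)$ has the same $a$-block as $x$, so it belongs to $C$.
\end{proof}

\section{A Criterion for Hyperfiniteness}\label{sec:crit}

In this section we prove Theorem~\ref{thm:crit}. At each of a sequence of scales we lay tiles on top of one another. Wherever too many tile boundaries meet, we lay new tiles at the preceding scale. We show that this process stabilizes at each place, and that each point ends up near boundedly many visible tiles at infinitely many scales.

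\subsection{Regions and tiles}
We may assume that $d\ge2$ is an integer. Put
$$D=d+5,\qquad a=dD+d^2D+1,\qquad q=dD+aD.$$
Choose $n_0$ sufficiently large, and let $n_{k+1}=n_k^D$. Fix an $n_k$-cover $\cU_k$ of multiplicity and mesh at most $n_k^d$. Call its members \textbf{regions of level $k$}. Regions of different levels are regarded as distinct. Choose in a Borel way a point $z_U$ in each region $U$. For each $x$ and $k$, choose in a Borel way a region $U_k(x)\in\cU_k$ containing $B(x,n_k)$.

Let $V\in\cU_{k+1}$ and $U\in\cU_k$, and write $n=n_k$. Define
$$f_V(x)=n^{-d-2}\min\{n_{k+1},\rho(x,\Omega\setminus V)\},\qquad h_V(U)=\lfloor f_V(z_U)\rfloor,$$
$$N(U)=\{y:\rho(y,z_U)<n^{d+2}/2\}.$$
The \textbf{tiles} of $V$ are the sets
$$V^t=\{x:f_V(x)\ge t+1/2\}\subseteq V,\qquad t=1,\dots,n^2.$$
We say that $V^t$ \textbf{covers}, \textbf{cuts} or \textbf{misses} $U$ according as $h_V(U)>t$, $h_V(U)=t$ or $h_V(U)<t$.

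Since $f_V$ is $n^{-d-2}$-Lipschitz, a tile that covers $U$ contains $N(U)$, and a tile that misses $U$ is disjoint from $N(U)$. A tile of $V$ can cover or cut $U$ only if $z_U\in V$.

For every $x$, the point $z_{U_k(x)}$ is within distance $n^d$ of $x$. Also $n^{d+5}-n^d\ge(n^2+1)n^{d+2}$. Therefore
\begin{equation}\label{eq:deep}
B(x,qn^{d+1})\subseteq N(U_k(x)),\quad\text{and every tile of $U_{k+1}(x)$ covers $U_k(x)$.}
\end{equation}

\subsection{The construction}
Every region carries a \textbf{counter} with values in $\{0,\dots,q\}$, initially $0$. A region may also be \textbf{waiting}; initially all regions are waiting.

Split the regions of positive level into countably many Borel families, each consisting of pairwise disjoint regions of one level. List these families in a sequence in which each occurs infinitely often.

At step $s$, each waiting region $V$ in the $s$-th family \textbf{lays} one of its tiles and stops waiting. The counters of the regions covered by this tile are reset to $0$. The counters of the regions cut by it increase by $1$, unless they already equal $q$. When the counter of $U$ passes from $q-1$ to $q$, we say that $U$ \textbf{fires}, and $U$ becomes waiting. By disjointness, at most one tile covers or cuts a given region at any step.

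It remains to specify the tile laid by $V\in\cU_{k+1}$. Again let $n=n_k$. For $U\in\cU_k$ with $z_U\in V$ and for $0\le i<q$, put
$$w_V(U,i)=2^{\beta}(1-1/n)^{\alpha}.$$
Here $\alpha$ and $\beta$ count the earlier steps at which a tile of $V$ covered, respectively cut, $U$ while the counter of $U$ was $i$. Let $W_V$ be the sum of all these weights. Let $y_h$ be the sum of $w_V(U,i)$ over the pairs $(U,i)$ such that $h_V(U)=h$ and the current counter of $U$ is $i$. Put
$$\eta=(1+1/n)^{1-n^2}\le2^{1-n}.$$
Then $V$ lays $V^t$ for the least $t\in\{1,\dots,n^2\}$ such that
\begin{equation}\label{eq:choice}
y_t\le\frac1n\sum_{h>t}y_h+\eta W_V.
\end{equation}
Such a $t$ exists. Otherwise the sums $s_t=\sum_{h\ge t}y_h$ would satisfy $s_{n^2}>\eta W_V$ and $s_t\ge(1+1/n)s_{t+1}$, giving $s_1>W_V$.

Laying $V^t$ changes $W_V$ by $y_t-\frac1n\sum_{h>t}y_h$. By \eqref{eq:choice}, it multiplies $W_V$ by at most $1+\eta$. Each step of the construction is Borel.

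\begin{lemma}\label{lem:finite}
A region of level $k\ge1$ lays at most $n_k^a$ tiles.
\end{lemma}

\begin{proof}
Stop the construction after finitely many steps. Only finitely many levels have laid tiles, so we can argue by downward induction on $k$. Assume the bound for level $k+1$, and write $n=n_k$.

A region $V$ of level $k+1$ has diameter at most $n^{dD}$, and hence at most $2^{n^{d^2D}}$ points. Thus initially $W_V\le qn^d2^{n^{d^2D}}$. Since $V$ lays at most $n^{aD}$ tiles and $(1+\eta)^{n^{aD}}\le2$, at the end we have
$$\log_2W_V\le2n^{d^2D}.$$
Each weight is at most $W_V$, and $-\log_2(1-1/n)\le2/n$. So the exponents in $w_V(U,i)$ satisfy
$$\beta\le\frac2n\alpha+2n^{d^2D}.$$

Fix $U\in\cU_k$. Let $A_i$ and $B_i$ be the total numbers of times that $U$ was covered, respectively cut, while its counter was $i$. At most $n^{dD}$ regions of level $k+1$ contain $z_U$. Summing over them gives
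$$B_i\le\frac2nA_i+2n^{a-1}\quad(0\le i<q),\qquad A_0\le n^{dD+aD}=n^q.$$
For $i\ge1$, the counter can enter the value $i$ only through a cut at the value $i-1$, and a cover makes it leave the value $i$. Hence $A_i\le B_{i-1}$. It follows that
$$B_{q-1}\le(2/n)^qn^q+4n^{a-1}=2^q+4n^{a-1}.$$
The region $U$ fires $B_{q-1}$ times, so it lays at most $1+B_{q-1}\le n^a$ tiles.
\end{proof}

Consequently each counter has a final value, each region fires finitely often, and each point lies in finitely many of the tiles laid at a given level. Every region of positive level lays at least one tile. So by \eqref{eq:deep}, each point lies in some tile laid at each level $k+1$.

Let $\pi_k(x)$ be the region that laid the last tile of level $k+1$ containing $x$. The map $\pi_k$ is Borel, and its fibers have diameter at most $n_{k+1}^d$.

\begin{lemma}\label{lem:good}
For every $x$ there are infinitely many $k$ such that $\pi_k$ takes at most $q$ values on $B(x,qn_k^{d+1})$.
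\end{lemma}

\begin{proof}
Suppose that the final counter of $U=U_k(x)$ is less than $q$. By \eqref{eq:deep}, $U$ is covered at some step. After the last such step, fewer than $q$ tiles cut $U$, and all other tiles of level $k+1$ miss it. Hence $\pi_k$ takes at most $q$ values on $N(U)$, which contains $B(x,qn_k^{d+1})$.

It therefore suffices to exclude the case that $U_k(x)$ has final counter $q$ for all $k\ge k_0$. In that case let $\tau_k$ be the last step at which $U_k(x)$ fires. After step $\tau_{k+1}$, the region $U_{k+1}(x)$ is waiting, so it lays a tile at some later step. By \eqref{eq:deep}, this tile resets the counter of $U_k(x)$ to $0$. So $U_k(x)$ must fire again, and $\tau_k>\tau_{k+1}$. This gives an infinite decreasing sequence of natural numbers, which is impossible.
\end{proof}

\subsection{The finite equivalence relations}
Put $\sigma_k=n_k^{d+1}$ and $I_{k,i}(x)=\pi_k(B(x,i\sigma_k))$. For $1\le i\le q$, let
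$$G_{k,i}=\{x:|I_{k,i-1}(x)|=|I_{k,i}(x)|=i\}.$$
If $|I_{k,q}(x)|\le q$, then $x\in G_{k,i}$ for the least $i\ge1$ such that $|I_{k,i}(x)|\le i$. By Lemma~\ref{lem:good}, for each $x$ there is therefore an $i$ such that $x\in G_{k,i}$ for infinitely many $k$.

Fix $i$. If $x,y\in G_{k,i}$ and $\rho(x,y)\le\sigma_k$, then
$$I_{k,i-1}(x)\subseteq I_{k,i}(y)=I_{k,i-1}(y),$$
and equality holds because these sets have the same size. Partition $G_{k,i}$ according to the value of $I_{k,i-1}$. Call the closed $\sigma_k/4$-neighborhoods of the parts \textbf{$k$-patches}. Distinct $k$-patches are more than $\sigma_k/2$ apart. Each has diameter at most $n_{k+1}^d+2q\sigma_k\le2n_{k+1}^d$.

Let $F_k^i$ be the equivalence relation generated by the $l$-patches with $l<k$. We claim that its classes have diameter at most $3n_k^d$. This is clear for $k=0$. If it holds for $k$, then no $F_k^i$-class meets two $k$-patches, since $3n_k^d\le\sigma_k/2$. Hence the $F_{k+1}^i$-classes have diameter at most $2n_{k+1}^d+6n_k^d\le3n_{k+1}^d$.

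Thus $F^i=\bigcup_kF_k^i$ is a hyperfinite subrelation of the relation $E$ of finite distance. If $x\in G_{k,i}$ for infinitely many $k$, then $[x]_{F^i}=[x]_E$. So the Borel sets $\{x:[x]_{F^i}=[x]_E\}$, for $1\le i\le q$, cover $\Omega$, and $E$ is hyperfinite on each of them. By (F1), this proves Theorem~\ref{thm:crit}. \qed

\section{Markers and Polynomial Recurrence}\label{sec:mark}

Fix an integer $d\ge3$. In this section and the next, $\Omega$ is a Borel set of infinite minimal subshifts over $\{1,\dots,d\}$ such that
\begin{equation}\label{eq:poly}
p(X,r)\le dr^d\qquad(X\in\Omega,\ r\ge1).
\end{equation}
Balls are taken in $(\Omega,\rho)$. All polynomial bounds, and all thresholds for $n$ to be large, depend only on $d$. By \eqref{eq:ball}, condition (1) of Theorem~\ref{thm:crit} holds with exponent $d+1$.

A \textbf{marker family} on $X$ is a nonempty finite family $\cW$ of nonempty clopen subsets of $X$. Write $\cW(x)=\{C\in\cW:x\in C\}$. A position $i$ of $x$ is \textbf{marked} if $\cW(S^ix)\ne\varnothing$. By minimality, the marked positions have bounded gaps.

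Let $a\le0<b$ be consecutive marked positions of $x$. The \textbf{label} of $x$ is
$$\big(a,\ b,\ \cW(S^ax),\ \cW(S^bx),\ x[a,b]\big).$$
The label is a locally constant function of $x$, and it determines $x(0)$. So recording the labels of the points $S^ix$ gives a conjugacy from $X$ onto a subshift over the finite set of labels.

Let $\Delta(X,\cW)$ be this subshift up to renaming its letters. To make $\Delta$ a Borel function, number the labels $1,\dots,m$ in all possible ways, and take the least of the resulting subshifts in a fixed Borel linear order.

\begin{lemma}\label{lem:derived}
Let $X,Y\in\Omega$, and let $\cW$ be a marker family on $X$.
\begin{enumerate}
\item Let $\varphi\colon X\to Y$ have radius at most $n$. Suppose that for each $C\in\cW$, the $n$-block is constant on $C$ and on $\varphi(C)$. Then $\Delta(X,\cW)=\Delta(Y,\varphi\cW)$.
\item A given value of $\Delta$ arises from only finitely many members of $\Omega$.
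\item Let $\Delta(X,\cW)=\Delta(Y,\cW')$. Suppose that all members of $\cW$ and $\cW'$ are unions of $r$-cells of $X$ and $Y$, respectively, and that all gaps between marked positions are at most $r$. Then $\rho(X,Y)\le2r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x$ and $x'$ have the same label, they agree on $[a-n,b+n]$. Then $\varphi(x)$ and $\varphi(x')$ have the same label. The same argument applies to $\varphi^{-1}$, so $\varphi$ induces a bijection between the labels.

(2) The subshift $X$ is the image of $\Delta(X,\cW)$ under a letter-to-letter map into $\{1,\dots,d\}$.

(3) In both subshifts the label is determined by the $2r$-block, and it determines the letter at $0$. So the conjugacy through the common value of $\Delta$ has radius at most $2r$.
\end{proof}

\begin{proposition}\label{prop:first}
For all large $n$, the space $\Omega$ has an $n$-cover whose multiplicity is polynomial in $n$. If $R_X(2r+1)\le dr^d$ for all $X\in\Omega$ and $r\ge1$, then its mesh is also polynomial in $n$.
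\end{proposition}

\begin{proof}
For each value $v$ of $\Delta$, let $U_v$ be the set of $X\in\Omega$ such that $\Delta(X,\{C\})=v$ for some $r$-cell $C$ of $X$ with $1\le r\le3n^2$. These sets are finite by Lemma~\ref{lem:derived}(2). The nonempty ones form a Borel family by the Lusin--Novikov theorem. A subshift $X$ belongs to at most $3n^2p(X,3n^2)$ of them.

Fix $X\in\Omega$. For some $a\in\{2n,4n,\dots,2n^2\}$, there is an $a$-cell $C$ of $X$ that is also an $(a+2n)$-cell. Otherwise $p(X,a+2n)\ge2p(X,a)$ for each of these $n$ values of $a$. This gives $p(X,2n^2+2n)\ge2^n$, contrary to \eqref{eq:poly}.

If $\varphi\colon X\to Y$ has radius at most $n$, then $\varphi(C)$ is an $(a+n)$-cell of $Y$ by Lemma~\ref{lem:cell}. By Lemma~\ref{lem:derived}(1), we get $B(X,n)\subseteq U_v$ for $v=\Delta(X,\{C\})$.

Finally, the gaps between the visits of an orbit to an $r$-cell are at most $R_X(2r+1)$. So the assertion about the mesh follows from Lemma~\ref{lem:derived}(3).
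\end{proof}

\section{Subshifts of Subcubic Complexity}\label{sec:cubic}

Without a bound on recurrence, the sets in Proposition~\ref{prop:first} may have arbitrarily large diameter. To subdivide them we need markers with polynomial gaps. In this section we assume that
\begin{equation}\label{eq:cubic}
p(X,r)\le dr^{3-1/d}\qquad(X\in\Omega,\ r\ge1).
\end{equation}

\begin{proposition}\label{prop:random}
For all large $n$, we can assign to each $X\in\Omega$ a finitely supported nonnegative function $\lambda_X$ on the values of $\Delta$, of total mass at most $1$, with the following properties.
\begin{enumerate}
\item If $\lambda_X(v)>0$ and $\lambda_Y(v)>0$, then $\rho(X,Y)$ is at most a polynomial in $n$.
\item For each $X$, the sum $\sum_v\min_{Y\in B(X,n)}\lambda_Y(v)$ is at least the reciprocal of a polynomial in $n$.
\end{enumerate}
\end{proposition}

We choose the markers at random in a bounded number of rounds. Each round reduces the complexity of the unmarked part by a fixed power of $n$. The reason for the exponent $3$ is as follows. Among $N^{3-\delta}$ words of length about $N$, it is enough to mark roughly $N^{2-\delta}$. Their marking probabilities can be made to change by relative amounts of roughly $n/N$ under a conjugacy of radius $n$. These changes add in squares.

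\subsection{Random markers}
Put
$$g=n^9,\qquad h=14d,\qquad J=3h-12,\qquad T=g^{h-2},\qquad\ell=g^{h-3}.$$
For $0\le j\le J$, put
$$r_j=4^{J-j}g^h,\qquad P_j=g^{3h-13-j},\qquad M_j=\max\{1,g^{h-5-j}\}.$$
By \eqref{eq:cubic}, we have $p(X,r_0)\le d\,4^{3J}g^{3h-14}\le P_0$ for all $X\in\Omega$. Also $P_J<1$ and $\sum_jM_j\le r_0$.

Let $N\ge T$. The \textbf{depth} of an $N$-cell $C$ of a set $Z$ is the largest $t\in\{0,\dots,T\}$ such that $C$ is both an $(N-t)$-cell and an $(N+t)$-cell of $Z$.

Given $X\in\Omega$, start with $Z_0=X$. Round $j$, for $0\le j<J$, has three steps.
\begin{enumerate}
\item[(i)] Choose $N$ uniformly from the $g^2$ numbers $r_j/2+(2i+1)T$ with $0\le i<g^2$.
\item[(ii)] For the $N$-cells $C$ of $Z_j$, choose independent Poisson variables $\xi(C)$ with means
$$\mu(C)=\frac g{M_j}\exp\Big(\frac{\operatorname{depth}(C)-T}{\ell}\Big).$$
Let $\cW_j$ consist of the cells with $\xi(C)>0$.
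\item[(iii)] Put
$$Z_{j+1}=\Big\{x:S^ix\in Z_j\setminus\textstyle\bigcup\cW_j\text{ for all }0\le i<M_j\Big\}.$$
\end{enumerate}
Every choice of $N$ in (i) satisfies
\begin{equation}\label{eq:range}
r_{j+1}+M_j\le N\quad\text{and}\quad N+T\le r_j.
\end{equation}

The process \textbf{succeeds} if $Z_J=\varnothing$. In that case $\cW=\bigcup_j\cW_j$ is a marker family, and we call $\Delta(X,\cW)$ the \textbf{output}. Let $\lambda_X(v)$ be the probability of success with output $v$. Only finitely many families $\cW$ can occur, so $\lambda_X$ has finite support.

By induction on $j$, a point outside $Z_j$ has a marked position in $[0,M_0+\dots+M_{j-1})$. Likewise $Z_j$ and the members of $\cW_j$ are unions of $(r_0+M_0+\dots+M_{j-1})$-cells of $X$. So after a success, Lemma~\ref{lem:derived}(3) applies with $r=2r_0$. This proves Proposition~\ref{prop:random}(1), with the bound $4r_0$.

\subsection{Comparing nearby subshifts}
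Fix $X\in\Omega$. For each $Y\in B(X,n)$, fix a conjugacy $\varphi_Y\colon X\to Y$ of radius at most $n$, taking the identity when $Y=X$. An \textbf{outcome} of a round is the pair $(N,\xi)$.

\begin{lemma}\label{lem:round}
Suppose that round $j$ starts from $Z\subseteq X$, where $p(Z,r_j)\le P_j$. There is a set of outcomes, called \textbf{good}, of total probability at least $1/(2g^2)$, such that each good outcome $(N,\xi)$ has the following properties.
\begin{enumerate}
\item The resulting set $Z_{j+1}$ satisfies $p(Z_{j+1},r_{j+1})\le P_{j+1}$.
\item For each $Y\in B(X,n)$, the map $\varphi_Y$ takes the support of $\xi$ to $N$-cells of $\varphi_Y(Z)$. The transported outcome, extended by zero, has at least one quarter of the probability of $(N,\xi)$ when round $j$ for $Y$ starts from $\varphi_Y(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M=M_j$ and $P=P_j$. The intervals $[N-T,N+T]$ from step (i) have disjoint interiors and lie in $[0,r_j]$. So for one of the choices of $N$,
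$$p(Z,N+T)-p(Z,N-T)\le P/g^2.$$
Fix this $N$. We show that, conditionally on it, (1) and (2) hold together with probability at least $1/2$.

Call an $N$-cell of $Z$ \textbf{shallow} if its depth is less than $T$. A shallow cell lies in an $(N-T)$-cell that splits into $m\ge2$ cells of radius $N+T$. Since $m\le2(m-1)$, there are at most $2P/g^2$ shallow cells.

\emph{Property (1).} Consider a point $x$ such that $x,Sx,\dots,S^{M-1}x$ lie in $Z$, and such that the $N$-cells of these points include at least $M/2$ distinct cells of depth $T$. The probability that none of these cells belongs to $\cW_j$ is at most $e^{-g/2}$. At most $p(X,2r_0)$ sets of cells arise in this way. Hence, with probability at least $9/10$, no such $x$ belongs to $Z_{j+1}$.

Assume this, and let $x\in Z_{j+1}$. There are two cases.

First suppose that two of the points $S^ix$, $0\le i<M$, have the same $N$-block. Then $M>1$. By \eqref{eq:range}, the $r_{j+1}$-block of $x$ has a period less than $M$. Two words with periods $u,u'<M$ that agree on $u+u'$ consecutive positions agree everywhere, by the Fine--Wilf theorem. So this block is determined by the $M$-block of $x$. The number of blocks arising in this case is at most
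$$p(X,M)\le dM^3=dg^{3h-15-3j}\le dP/g^2.$$

Otherwise the $M$ cells are distinct, and more than $M/2$ of them are shallow. By \eqref{eq:range}, the index $i$ and the $N$-cell of $S^ix$ determine the $r_{j+1}$-block of $x$. There are at most $2MP/g^2$ pairs consisting of an index and a shallow cell, and each block arising in this case accounts for more than $M/2$ of them. So there are at most $4P/g^2$ such blocks.

Together, $p(Z_{j+1},r_{j+1})\le(d+4)P/g^2\le P_{j+1}$.

\emph{Property (2).} Let $\cC$ be the family of $N$-cells of $Z$ of depth at least $n$. Fix $Y\in B(X,n)$. Apply Lemma~\ref{lem:cell} to $\varphi_Y$ and to its inverse. For $C\in\cC$, we find that $\varphi_Y(C)$ is an $N$-cell of $\varphi_Y(Z)$ whose depth differs from that of $C$ by at most $n$. Its Poisson mean is therefore $\mu(C)e^{\gamma(C)}$, where $|\gamma(C)|\le n/\ell$.

All the other $N$-cells of $\varphi_Y(Z)$ have depth less than $2n$. There are at most $P_0$ of them, and $T/\ell=g$. So their total mean is at most
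\begin{equation}\label{eq:tail}
P_0\,g\,e^{1-g}\le1/10.
\end{equation}
In particular, taking $Y=X$, we see that $\xi$ is supported on $\cC$ with probability at least $9/10$.

The likelihood ratio of the two product Poisson distributions on $\cC$ is
$$Q_Y(\xi)=\exp\sum_{C\in\cC}\Big(\gamma(C)\xi(C)-\mu(C)\big(e^{\gamma(C)}-1\big)\Big).$$
Put $k=n^3$, so that $k|\gamma(C)|\le1$. We have
$$\sum_{C\in\cC}\mu(C)\le gP/M\le g^{2h-7}=\ell^2/g.$$
Using $e^u\le1+u+u^2$ for $|u|\le1$, we obtain
\begin{align*}
\log\mathbb E\big[Q_Y^{-k}\big]
&=\sum_{C\in\cC}\mu(C)\Big(e^{-k\gamma(C)}-1+k\big(e^{\gamma(C)}-1\big)\Big)\\
&\le2k^2(n/\ell)^2\sum_{C\in\cC}\mu(C)\le 2n^8/g\le\log2.
\end{align*}
By Markov's inequality, $Q_Y<1/2$ has probability at most $2^{1-k}$. By \eqref{eq:ball} and \eqref{eq:cubic}, we have $|B(X,n)|\le2^{k-5}$. So with probability at least $9/10$, the inequality $Q_Y\ge1/2$ holds for all $Y\in B(X,n)$ at once.

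Suppose that this holds and that $\xi$ is supported on $\cC$. By \eqref{eq:tail}, the probability of the transported outcome is at least $\frac12e^{-1/10}\ge\frac14$ times that of $(N,\xi)$.

Each of the three events used above has conditional probability at least $9/10$. Their intersection is the required set of outcomes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:random}(2)]
Call a run of the process for $X$ good if every round has a good outcome. By Lemma~\ref{lem:round}(1), the hypothesis of that lemma is preserved from round to round. So good runs have total probability at least $(2g^2)^{-J}$. They succeed, because $p(Z_J,r_J)\le P_J<1$.

By Lemma~\ref{lem:round}(2), the map $\varphi_Y$ transports a good run to a run for $Y$ with sets $\varphi_Y(Z_j)$ and marker family $\varphi_Y\cW$. This transport is injective, and it multiplies probabilities by at least $4^{-J}$. The $n$-block is constant on each member of $\cW$ and of $\varphi_Y\cW$. So the two runs have the same output, by Lemma~\ref{lem:derived}(1).

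Thus for all $v$ and all $Y\in B(X,n)$,
$$\lambda_Y(v)\ge4^{-J}\,\mathbb P(\text{the run for $X$ is good and has output }v).$$
Taking the minimum over $Y$ and summing over $v$ gives
\begin{equation}\label{eq:overlap}
\sum_v\min_{Y\in B(X,n)}\lambda_Y(v)\ge(8g^2)^{-J}.\qedhere
\end{equation}
\end{proof}

\subsection{From random markers to Borel covers}
We now remove the randomness. The members of the cover in Proposition~\ref{prop:first} are finite, so the ordinary local lemma can be applied to each of them separately.

\begin{proposition}\label{prop:second}
Under \eqref{eq:cubic}, for all large $n$ the space $\Omega$ has an $n$-cover whose multiplicity and mesh are polynomial in $n$.
\end{proposition}

\begin{proof}
Let $K$ be a power of $n$ to be chosen below. We claim that every finite set $F\subseteq\Omega$ has a family of subsets with these properties:
\begin{itemize}
\item each member has diameter at most $4r_0$;
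\item each point of $F$ lies in at most $3K$ members;
\item for each $X\in F$, some member contains $B(X,n)\cap F$.
\end{itemize}

Choose independent variables $u_v$, uniform on $[0,1/K]$, and put
$$F_v=\{Y\in F:\lambda_Y(v)>u_v\}.$$
These sets have diameter at most $4r_0$.

Fix $X\in F$. The number $\nu$ of values $v$ with $X\in F_v$ is a sum of independent indicators of total mean at most $K$. Hence $\mathbb E[2^\nu]\le e^K$, and
$$\mathbb P(\nu>3K)\le(e/8)^K\le e^{-K}.$$
Put $m_X(v)=\min_{Y\in B(X,n)}\lambda_Y(v)$ and $\theta=(8g^2)^{-J}$. By \eqref{eq:overlap}, the probability that $u_v\ge m_X(v)$ for all $v$ is at most $e^{-\theta K}$. If instead $u_v<m_X(v)$ for some $v$, then $F_v\supseteq B(X,n)\cap F$.

Let $\mathcal E_X$ be the union of these two unfavorable events. It has probability at most $2e^{-\theta K}$, and it depends only on the variables $u_v$ with $\lambda_X(v)>0$. So it shares variables with $\mathcal E_Y$ only if $Y\in B(X,4r_0)$. Both $\log|B(X,4r_0)|$ and $1/\theta$ are bounded by polynomials in $n$. For a suitable power $K$ of $n$, independent of $F$, the local lemma therefore proves the claim.

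Apply the claim to each member $F$ of the cover from Proposition~\ref{prop:first}. Among the finitely many families of nonempty subsets of $F$ with the three listed properties, choose the first in a fixed Borel linear order. The union of the chosen families is an $n$-cover of polynomial multiplicity and of mesh at most $4r_0$.
\end{proof}

\section{The Complexity of the Classification Problems}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After renaming letters, we may assume that alphabets consist of positive integers. The first class is then the union, over $d\ge3$, of the Borel sets of subshifts over $\{1,\dots,d\}$ that satisfy \eqref{eq:cubic}. The second class is the union of the analogous sets defined by the inequalities $R_X(2r+1)\le dr^d$. Each of these sets satisfies \eqref{eq:poly}.

By \eqref{eq:ball} and Proposition~\ref{prop:second} or Proposition~\ref{prop:first}, each of them satisfies the hypotheses of Theorem~\ref{thm:crit} with some exponent. So conjugacy is hyperfinite on each, and by (F1) on both classes. Conjugacy has index at most $2$ in flip conjugacy, which is therefore hyperfinite as well. Both conclusions pass to the Toeplitz members.

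For non-smoothness we use a version of the construction of Thomas \cite{Th}. Let $z\in\{0,1\}^{\mathbb N}$ satisfy $z(3k)=0$ and $z(3k+1)=1$ for all $k$. Let $w_0$ be the empty word, and put $w_{k+1}=w_kz(k)w_k$. Let $X_z$ be the Toeplitz subshift whose words are the subwords of the $w_k$.

Each $x\in X_z$ consists of copies of $w_k$ separated by single letters. Any eight consecutive separators include $z(k)$, $z(k+1)$ and $z(k+2)$, and hence both letters. So $R_{X_z}(2^k)\le10\cdot2^k$.

The positions $i$ with $x(i)\ne x(i+2^k)$ are separators, and they occur with bounded gaps. Thus the decomposition is unique and can be read from a bounded window. It follows that $X_z$ is infinite, belongs to both classes, and determines $z$. Moreover, if $z$ and $z'$ agree from $k$ on, then replacing $w_k$ by the corresponding word for $z'$ is a conjugacy from $X_z$ to $X_{z'}$.

The pullbacks of conjugacy and flip conjugacy under $z\mapsto X_z$ are therefore countable Borel equivalence relations containing $E_0$ on the free coordinates $z(3k+2)$. By (F2), they are not smooth. The last assertion of the theorem follows from (F3).
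\end{proof}

\begin{example}
Let $X$ be one of the subshifts $X_z$. Let $Y$ be a Toeplitz subshift with scale $3^\infty$ and $R_Y(n)=O(n)$. Since the scales are coprime, $X\times Y$ is a Toeplitz subshift. Its complexity is $O(n^2)$, so it belongs to the first class.

The two coordinate shifts generate a copy of $\mathbb Z^2$ in its automorphism group. Hence it has infinite topological rank, by Espinoza--Maass \cite{EM}. Pairing an asymptotic pair of $X$ with an arbitrary point of $Y$ gives uncountably many asymptotic tails, so the theorem of \cite{LP} does not apply. By the Chinese remainder theorem, the holes of the two factors occur in all relative positions, so the growing blocks hypothesis of \cite{Ka} fails as well.
\end{example}

\section{Open Problems}\label{sec:open}

Proposition~\ref{prop:first} gives covers of polynomial multiplicity under any polynomial bound on complexity. The exponent $3$ is used only to control their mesh.

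\begin{problem}
Is conjugacy hyperfinite on all minimal subshifts of polynomial complexity?
\end{problem}

Condition (1) of Theorem~\ref{thm:crit} enters only through the initial weights in Lemma~\ref{lem:finite}. In positive entropy, the bound \eqref{eq:ball} is doubly exponential and no longer gives this condition.

\begin{problem}
Does Theorem~\ref{thm:crit} hold if balls are only assumed to be finite?
\end{problem}

Lemma~\ref{lem:derived} uses the invertibility of conjugacies, so our method does not address the third classification problem studied in \cite{GLPS}.

\begin{problem}
Is the bi-factor relation hyperfinite on the two classes in Theorem~\ref{thm:main}?
\end{problem}

\end{document}
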